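\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}^1}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\title{On the functional equation $f(p(z))=g(q(z))$:\\
a short proof of Lysenko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lysenko classified the pairs of generalized polynomials $p,q$ for which the
equation $f\circ p=g\circ q$ has nonconstant meromorphic solutions but no
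nonconstant rational ones. We give a short proof of his theorem, including its
algebraic form, by averaging over the fibres of $p$ and $q$. The proof has no
case analysis and works for a larger class of pairs.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection{Motivation}

Flatto \cite{F} determined the polynomials $p,q$ of the same degree for which
\begin{equation}\label{eq}
f\circ p=g\circ q
\end{equation}
can be solved in nonconstant entire functions $f,g$. Partial results for
arbitrary degrees and meromorphic $f,g$ were obtained by Hansen and Shapiro
\cite{HS} and by Lysenko \cite{L1}, among others. The complete answer, for
curves of any genus, is due to Lysenko \cite{L2}. Pakovich \cite{P2} treated
continuous $f,g$ on the sphere; see \cite{P3} for a recent account of related
problems.

The proof in \cite{L2}, the only one we know of, has three stages. First, the
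local deck transformations of $p$ and $q$ at infinity are shown to generate a
``formally discrete'' group $\Gamma$; this is quoted from \cite{L1}. Secondly, a
tower of Galois closures is constructed, and the resulting monodromy action on
$\Gamma$ is used to reduce the problem to ``irreducible'' pairs. Thirdly, the
tower is shown to be finite by a study of the relations in $\Gamma$, with
separate arguments for several families of degrees.

We keep the first stage, for which we include a short proof, and replace the
other two by the following argument. There is a formal Laurent series $w$ on
which $\Gamma$ acts by affine transformations, and the whole problem is to show
that $w$ is a rational function. Let $E_p,E_q$ be the operators of averaging
over the fibres of $p,q$, and let $H=2-E_p-E_q$. Linear algebra provides
nonconstant rational functions killed by a power of $H$. On the other hand, $H$
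is a Laplace operator on $\Gamma$, and the maximum principle implies that these
functions are polynomials in $w$. L\"uroth's theorem then recovers $w$.

\subsection{Formulation of the problem}

All our compact Riemann surfaces carry a marked point, written $\infty$.
Following \cite{L2}, we call a holomorphic map $p:X\to Y$ of such surfaces a
\emph{generalized polynomial} if $p^{-1}(\infty)=\{\infty\}$. Fix two
generalized polynomials
\[
p:X\to Y,\qquad q:X\to Z .
\]
A \emph{solution} of (\ref{eq}) is a pair of nonconstant functions $f,g$,
meromorphic in punctured discs about $\infty\in Y$ and $\infty\in Z$, for which
(\ref{eq}) holds near $\infty\in X$. It is \emph{rational} if $f$ and $g$ are
meromorphic on the whole of $Y$ and $Z$. The problem is to decide when
(\ref{eq}) has a solution but no rational solution.

\subsection{Main result}

\begin{remark}\label{fibre}
Consider two generalized polynomials with a common target and coprime degrees
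$i,j$. Over $\infty$ their fibre product has the local equation $x^i=y^j$, which
has a single branch. Hence the normalized fibre product has just one point over
$\infty$. It is therefore connected, and its two projections are generalized
polynomials.
\end{remark}

\begin{example}[{\cite[Example 2]{L2}}]\label{ex}
Let $\tilde p(u)=u^n$ and $\tilde q(u)=(u+1)^m$, where
\begin{equation}\label{cryst}
n,\ m,\ \lcm(n,m)\in\{2,3,4,6\}.
\end{equation}
Take generalized polynomials $h:Y\to\CP$ and $r:Z\to\CP$ whose degrees
$\alpha$ and $\beta$ satisfy
\begin{equation}\label{gcd}
\gcd(\alpha,n)=\gcd(\beta,m)=\gcd(\alpha,\beta)=1 .
\end{equation}
Three applications of Remark \ref{fibre} give a diagram of generalized
polynomials in which each square is a normalized fibre product:
\[
\begin{array}{ccccc}
W&\xrightarrow{\ h_2\ }&Z_1&\xrightarrow{\ q_1\ }&Z\\[2pt]
{\scriptstyle r_2}\big\downarrow&&{\scriptstyle r_1}\big\downarrow&&
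{\scriptstyle r}\big\downarrow\\[2pt]
Y_1&\xrightarrow{\ h_1\ }&\CP&\xrightarrow{\ \tilde q\ }&\CP\\[2pt]
{\scriptstyle p_1}\big\downarrow&&{\scriptstyle\tilde p}\big\downarrow&&\\[2pt]
Y&\xrightarrow{\ h\ }&\CP&&
\end{array}
\]
For any generalized polynomial $s:X\to W$, set $p=p_1\circ r_2\circ s$ and
$q=q_1\circ h_2\circ s$.
\end{example}

Lysenko's theorem says that \emph{equation (\ref{eq}) has a solution but no
rational solution if and only if $p,q$ are as in Example \ref{ex}}.

\subsection{Organization}

Section \ref{S1} states this theorem together with its algebraic form and a
generalization. Section \ref{S2} introduces the averaging operators and the
series $w$. Section \ref{S3} contains the only analytic estimate that we need.
In Section \ref{S4} the theorems are deduced from the Main lemma, whose proof
occupies Section \ref{S5}.

\subsection{Conventions}

Riemann surfaces are connected, and $\M(X)$ is the field of rational (that is,
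meromorphic) functions on $X$. We regard $\M(Y)$ and $\M(Z)$ as subfields of
$\M(X)$ by means of $p$ and $q$. The group of $j$-th roots of unity is $\mu_j$.
No result of \cite{L1} or \cite{L2} is assumed. The proofs use only textbook
facts, the principal ones being the theorems of Riemann--Roch, L\"uroth and
Rouch\'e.

\section{Formulation of results}\label{S1}

Fix a meromorphic germ $z$ with a simple pole at $\infty\in X$. Let $T_p$ be the
group of conformal germs $t:(X,\infty)\to(X,\infty)$ such that $p\circ t=p$. In
suitable local coordinates $p$ is a power map, so $T_p$ is cyclic of order
$\deg p$. Define $T_q$ likewise, and put
\[
\Gamma=\langle T_p,T_q\rangle,\qquad d=\lcm(\deg p,\deg q).
\]
Let $\Gamma_1\subset\Gamma$ consist of the germs tangent to the identity. If
$\Gamma_1\ne1$, let $k\ge1$ be the largest integer such that every
$\sigma\in\Gamma_1$ has the form
\[
\sigma(z)=z+c(\sigma)z^{1-k}+O(z^{-k}).
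\]
Then $c:\Gamma_1\to(\C,+)$ is a nonzero homomorphism.

\begin{definition}
The group $\Gamma$ is \emph{formally discrete} if either $\Gamma_1=1$, or $c$ is
injective and has discrete image.
\end{definition}

This is a rewording of the definition in \cite[\S1]{L2}. The next theorem
contains the main result of \cite{L2} in both its analytic and its algebraic
form.

\begin{theorem}[Lysenko]\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] equation (\ref{eq}) has a solution but no rational solution;
\item[\rm(b)] $\Gamma$ is infinite and formally discrete;
\item[\rm(c)] there are integers $n,m$ and generalized polynomials
$w:X\to\CP$, $h:Y\to\CP$, $r:Z\to\CP$ such that
\begin{equation}\label{form}
h\circ p=w^n,\qquad r\circ q=(w+1)^m,
\end{equation}
and (\ref{cryst}), (\ref{gcd}) hold with $\alpha=\deg h$, $\beta=\deg r$;
\item[\rm(d)] $p,q$ are obtained as in Example \ref{ex}.
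\end{itemize}
Under these conditions $f$ and $g$ can be chosen meromorphic on
$Y\setminus\{\infty\}$ and $Z\setminus\{\infty\}$.
\end{theorem}

The difficult implication is (b)$\Rightarrow$(c). Discreteness is needed in it
only to obtain (\ref{cryst}):

\begin{theorem}\label{abelian}
Assume that $\Gamma$ is infinite and $\Gamma_1$ is abelian. Then there are
integers $n,m\ge2$ and generalized polynomials $w,h,r$ satisfying (\ref{form})
and (\ref{gcd}).
\end{theorem}

The pair $p,q$ is \emph{irreducible} in the sense of \cite{L2} if every field
$K$ with $\M(Z)\subset K\subsetneq\M(X)$ satisfies $K\cap\M(Y)=\C$, and the same
is true with $Y$ and $Z$ interchanged.

\begin{corollary}
Let $p,q$ be an irreducible pair with $\deg p,\deg q>1$, and let $\Gamma_1$ be
abelian. Then $X,Y,Z$ can be identified with $(\CP,\infty)$ so that $p(u)=u^n$
and $q(u)=(u+1)^m$. If $\Gamma$ is formally discrete, then (\ref{cryst}) holds.
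\end{corollary}

In \cite[\S4]{L2} this is proved when the two degrees are equal, when one of
them is $2$, and when they are $3$ and $6$.

\section{An algebraic set-up}\label{S2}

Let $L=\C((1/z))$. For $a\in L$ we denote by $\deg a$ the highest exponent of
$z$ that occurs in $a$ (with $\deg0=-\infty$). The group $\Gamma$ acts
faithfully on $L$ by $\gamma a=a\circ\gamma^{-1}$, so $L$ is a module over the
group ring $\C[\Gamma]$. Each $\gamma\in\Gamma$ preserves degrees and multiplies
the leading coefficient of $a$ by $\lambda(\gamma)^{\deg a}$, where
$\lambda:\Gamma\to\C^*$ is a character with kernel $\Gamma_1$. This character
maps $T_p$ and $T_q$ isomorphically onto $\mu_{\deg p}$ and $\mu_{\deg q}$.
Hence
\[
\Gamma/\Gamma_1\simeq\mu_d .
\]
The group $\Gamma_1$ has no torsion, since the first nonzero term of
$\sigma(z)-z$ is multiplied by $j$ when $\sigma$ is replaced by $\sigma^j$.
Therefore
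\begin{equation}\label{finite}
\Gamma\text{ is finite}\iff\Gamma_1=1\iff\Gamma\text{ is abelian}.
\end{equation}
(An abelian group generated by two finite subgroups is finite.)

Let $A\subset L$ be the ring of rational functions on $X$ with no poles other
than $\infty$. Its nonconstant elements are the generalized polynomials
$X\to\CP$, and for them the two meanings of $\deg$ agree. The spaces
$A_j=\{a\in A\mid\deg a\le j\}$ are finite-dimensional, and by the Riemann--Roch
theorem $A_j\ne A_{j-1}$ for all large $j$.

The group $\Gamma$ need not preserve $A$. However, the averages
\[
E_p=\frac1{\deg p}\sum_{t\in T_p}t,\qquad E_q=\frac1{\deg q}\sum_{t\in T_q}t
\]
do preserve it. Averaging over fibres is a familiar device; it is used for a
related problem in \cite{P1}.

\begin{lemma}\label{avg}
Let $a\in A$, $a\neq0$.
\begin{enumerate}
\item Both $E_pa$ and $\prod_{t\in T_p}ta$ belong to $A\cap\M(Y)$. In
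particular, if $a$ is $T_p$-invariant, then $a\in\M(Y)$.
\item We have $\deg E_pa\le\deg a$. If $\deg p$ divides $\deg a$, then
$\deg(a-E_pa)<\deg a$.
\end{enumerate}
The same holds for $q$ and $Z$.
\end{lemma}

\begin{proof}
Since $p^{-1}(\infty)=\{\infty\}$, the fibres of $p$ near $\infty$ are exactly
the orbits of $T_p$. So the two expressions in 1 are the normalized trace and
the norm of $a$ with respect to $p$. These are rational functions on $Y$ with no
poles other than $\infty$. Statement 2 follows by looking at leading terms.
\end{proof}

\begin{lemma}\label{rational}
Equation (\ref{eq}) has a rational solution if and only if $\Gamma$ is finite.
\end{lemma}

\begin{proof}
A rational solution gives a nonconstant meromorphic germ $f\circ p=g\circ q$
invariant under $\Gamma$, and only finitely many conformal germs preserve such a
germ. Conversely, if $\Gamma$ is finite, then $E_pE_q=E_qE_p$ by (\ref{finite}).
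Choose $a\in A$ whose degree is a positive multiple of $d$. By Lemma \ref{avg},
$E_pE_qa$ has the same degree as $a$ and lies in $\M(Y)\cap\M(Z)$.
\end{proof}

The next lemma is a version of the well-known formal normal form of a solvable
group of germs (cf.\ \cite[\S6]{IY}).

\begin{lemma}\label{normal}
Assume that $\Gamma$ is infinite and $\Gamma_1$ is abelian. Put
$\chi=\lambda^k$, and let $n,m$ be the orders of $\chi(T_p),\chi(T_q)$. Then
$n,m\ge2$, and there is a series $w\in L$ of degree $k$ with the following
properties, in which $\partial=(dw/dz)^{-1}\,d/dz$.
\begin{enumerate}
\item $tw=\chi(t)w$ for $t\in T_p$, and $t(w+1)=\chi(t)(w+1)$ for $t\in T_q$.
\item Each $\sigma\in\Gamma_1$ acts on $L$ as $\exp(b(\sigma)\partial)$, where
$b:\Gamma_1\to\C$ is an injective homomorphism and a constant multiple of $c$.
\item The group $b(\Gamma_1)$ is stable under multiplication by
$\chi(\Gamma)=\mu_{\lcm(n,m)}$.
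\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in\Gamma_1$ the operator $\sigma-1$ lowers degrees by at least $k$,
so $\log\sigma=\sum_{j\ge1}(-1)^{j-1}(\sigma-1)^j/j$ converges on $L$. It is a
continuous derivation. Indeed, $\exp(x\log\sigma)$ is multiplicative for
$x\in\Z$ and depends polynomially on $x$ in each coefficient, so it is
multiplicative for all $x$, and we may differentiate at $x=0$. Explicitly,
\[
\log\sigma=\bigl(-c(\sigma)z^{1-k}+O(z^{-k})\bigr)\,d/dz .
\]

Choose $\tau\in\Gamma_1$ with $c(\tau)\ne0$ and put
$\partial=\log\tau=\eta\,d/dz$. For $\sigma\in\Gamma_1$ write
$\log\sigma=b(\sigma)\partial$ with $b(\sigma)\in L$. Since $\sigma$ commutes
with $\tau$, we have $0=[\partial,b(\sigma)\partial]=(\partial b(\sigma))\partial$.
So $b(\sigma)$ is a constant, namely $c(\sigma)/c(\tau)$. As $\Gamma$ acts
faithfully, $b$ is injective.

For $\gamma\in\Gamma$ the derivation
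$\gamma^{-1}\partial\gamma=\log(\gamma^{-1}\tau\gamma)$ is thus a constant
multiple of $\partial$. Comparing leading terms, we get
\begin{equation}\label{conj}
\gamma^{-1}\partial\gamma=\chi(\gamma)\partial .
\end{equation}
This gives 3. It also shows that $\chi\ne1$. Otherwise $\Gamma_1$ would be
central with cyclic quotient, and $\Gamma$ would be abelian, contrary to
(\ref{finite}).

By (\ref{conj}), $\gamma$ multiplies the formal differential $dz/\eta$ by
$\chi(\gamma)$. Changes of coordinate preserve residues, so the residue of
$dz/\eta$ is zero. Hence $dz/\eta=dw$ for some $w\in L$ of degree $k$. We have
\[
\partial w=1,\qquad\tau w=w+1,\qquad\gamma w\in\chi(\gamma)w+\C .
\]
A finite group of affine transformations of a line has a fixed point. So there
are $x_p,x_q\in\C$ such that $t(w-x_p)=\chi(t)(w-x_p)$ for $t\in T_p$, and
similarly for $q$. These cannot be chosen equal, for then $\tau$ would fix $w$.
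In particular $n,m\ge2$, because any $x_p$ will do if $n=1$, and any $x_q$ if
$m=1$. It remains to replace $w$ by $(w-x_p)/(x_p-x_q)$ and to rescale
$\partial$ and $b$ accordingly.
\end{proof}

\section{Discrete groups of germs}\label{S3}

The following result is due to Lysenko \cite{L1}. Our proof transports a disc
along a parabolic orbit, which is a standard technique for groups of germs (see,
e.g., \cite{N}).

\begin{proposition}\label{discrete}
If (\ref{eq}) has a solution, then $\Gamma$ is formally discrete.
\end{proposition}

\begin{proof}
Put $F=f\circ p=g\circ q$. For each $\gamma\in\Gamma$ we have $F\circ\gamma=F$
in some punctured neighborhood of $\infty$. We may assume that $\Gamma_1\ne1$
and, after rescaling $z$, that $kc(\tau)=1$ for some $\tau\in\Gamma_1$. Use
$\zeta=z^k$ as a coordinate in the sector $|\arg z|<\pi/k$. For $\re\zeta>0$ and
$\zeta\to\infty$, each $\sigma\in\Gamma_1$ is given by a convergent series in
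$\zeta^{-1/k}$:
\begin{equation}\label{asym}
\sigma(\zeta)=\zeta+kc(\sigma)+O(|\zeta|^{-1/k}),\qquad
\sigma'(\zeta)=1+O(|\zeta|^{-1-1/k}).
\end{equation}
If $B$ is large, then on the half-plane $\Pi=\{\re\zeta>B\}$ we have
$F\circ\tau=F$ and $\re\tau(\zeta)\ge\re\zeta+\frac12$. The sum
$\sum_{i\ge0}(B+i/2)^{-1-1/k}$ tends to $0$ as $B\to\infty$. So by the chain
rule we may also assume that
\begin{equation}\label{dist}
|(\tau^j)'-1|\le\tfrac12\quad\text{on }\Pi\text{ for all }j\ge0 .
\end{equation}

Take a closed disc $D\subset\Pi$, with center $\zeta_0$ and radius $\rho$, on
which $F$ is injective, and put $\zeta_j=\tau^j(\zeta_0)$. By (\ref{dist}) and
Rouch\'e's theorem, $\tau^j(D)$ contains the disc
$D_j=\{|\zeta-\zeta_j|<\rho/2\}$. Since $F\circ\tau^j=F$, the function $F$ is
injective on $D_j$.

Now let $\sigma\in\Gamma_1$ satisfy $k|c(\sigma)|<\rho/2$. For large $j$ we have
$\sigma(\zeta_j)\in D_j$ by (\ref{asym}), and also
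$F(\sigma(\zeta_j))=F(\zeta_j)$. Hence $\sigma(\zeta_j)=\zeta_j$. These fixed
points accumulate at $\infty\in X$, so $\sigma=1$. Thus $c$ is injective and its
image is discrete.
\end{proof}

\section{The classification of pairs}\label{S4}

Put
\[
H=2-E_p-E_q\in\C[\Gamma].
\]

\begin{lemma}[Main lemma]\label{ML}
In the situation of Lemma \ref{normal}, let $a\in L$ satisfy $H^Na=0$ for some
$N\ge1$. Then $a$ is a polynomial in $w$.
\end{lemma}

We postpone the proof to Section \ref{S5}.

\begin{proof}[Proof of Theorem \ref{abelian}]
Let $w,n,m$ be as in Lemma \ref{normal}.

\emph{Step 1: polynomials in $w$ that lie in $A$.} Let $j>0$ be a multiple of
$d$ such that $A_j\ne A_{j-1}$. By Lemma \ref{avg}, $HA_j\subset A_{j-1}$. As
$A_j$ is finite-dimensional, for large $N$ we have
\[
A_j=\Ker(H^N|_{A_j})\oplus H^NA_j .
\]
The second summand lies in $A_{j-1}$, so the first contains an element $a$ of
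degree exactly $j$. By the Main lemma, $a\in A\cap\C[w]$. In particular
$k=\deg w$ divides $j$. Since this holds for all large multiples $j$ of $d$, we
obtain
\begin{equation}\label{kd}
k\mid d .
\end{equation}

\emph{Step 2: $w$ lies in $A$.} With $a$ as above, put
\[
P=\prod_{t\in T_p}ta,\qquad Q=\prod_{t\in T_q}ta .
\]
These are nonconstant elements of $A$ by Lemma \ref{avg}. By Lemma \ref{normal},
$P\in\C[w^n]$ and $Q\in\C[(w+1)^m]$.

By L\"uroth's theorem, $\C(P,Q)=\C(v)$ for some $v\in\C(w)$. The only pole of
$P$ on the $w$-sphere is $\infty$. So $P$ has just one pole on the $v$-sphere,
and $v$ takes that value only at $w=\infty$. After a M\"obius transformation of
$v$ we may therefore assume that $v$ is a monic polynomial in $w$. Then $P$ and
$Q$ are polynomials in $v$. Write
\[
v=w^e+e\kappa w^{e-1}+\cdots,\qquad\kappa\in\C .
\]
If $e\ge2$, every nonconstant polynomial in $v$ is proportional to
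$w^l+l\kappa w^{l-1}+\cdots$ for some $l\geq2$. Since $n,m\ge2$, this gives
$\kappa=0$ when applied to $P$, and $\kappa=1$ when applied to $Q$. Hence $e=1$,
and $w\in\C(P,Q)\subset\M(X)$. Since $P\in A$ is a nonconstant polynomial in
$w$, the function $w$ has no poles other than $\infty$.

\emph{Step 3: the degrees.} The function $w^n\in A$ is $T_p$-invariant. By Lemma
\ref{avg}, $w^n=h\circ p$ for a generalized polynomial $h:Y\to\CP$. In the same
way $(w+1)^m=r\circ q$. The definition of $n$ and the equality
$\alpha\deg p=kn$ give
\[
n=\frac{\deg p}{\gcd(k,\deg p)},\qquad\alpha=\frac{k}{\gcd(k,\deg p)},
\]
and likewise for $m,\beta,q$. Thus $\gcd(\alpha,n)=\gcd(\beta,m)=1$. By
(\ref{kd}), each prime power dividing $k$ divides $\deg p$ or $\deg q$. Hence
$\gcd(\alpha,\beta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b) follows from Lemma \ref{rational} and Proposition
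\ref{discrete}.

(b)$\Rightarrow$(c). The group $\Gamma_1$ embeds in $\C$, so Theorem
\ref{abelian} applies, and only (\ref{cryst}) remains to be checked. Put
$\nu=\lcm(n,m)$. By Lemma \ref{normal}, $b(\Gamma_1)$ is a nonzero discrete
subgroup of $\C$ stable under $\mu_\nu$. Hence $\Z[\mu_\nu]$ has rank at most
$2$, that is, $\nu\in\{1,2,3,4,6\}$. As $n,m\ge2$, we get (\ref{cryst}).

(c)$\Rightarrow$(a). Again put $\nu=\lcm(n,m)$. Let $\Lambda$ be the lattice
$\Z[\mu_4]$ if $\nu\in\{2,4\}$, and $\Z[\mu_6]$ if $\nu\in\{3,6\}$. The
Weierstrass function of $\Lambda$ satisfies
$\wp(\varepsilon u)=\varepsilon^{-2}\wp(u)$ for $\varepsilon\in\mu_\nu$. So
$\wp^\nu$ is invariant under $u\mapsto\varepsilon u$ and under
$u\mapsto\varepsilon(u+1)-1$. Therefore
\[
\wp(u)^\nu=f_0(u^n)=g_0((u+1)^m)
\]
with $f_0,g_0$ meromorphic in $\C$. By (\ref{form}), $f=f_0\circ h$ and
$g=g_0\circ r$ form a solution. They are meromorphic away from $\infty$, which
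also proves the last assertion of the theorem.

Let $t,t'$ generate $T_p,T_q$. By (\ref{form}), $tw=\varepsilon w$ and
$t'(w+1)=\delta(w+1)$, where $\varepsilon=\lambda(t)^{\deg w}$ and
$\delta=\lambda(t')^{\deg w}$. If $\varepsilon=1$, then $\deg p$ divides
$\deg w$, and $\alpha\deg p=n\deg w$ gives $n\mid\alpha$, contrary to
(\ref{gcd}). So $\varepsilon\ne1$, and similarly $\delta\ne1$. Hence
$t'tw-tt'w=(\varepsilon-1)(\delta-1)\ne0$. By (\ref{finite}) the group $\Gamma$
is infinite, and by Lemma \ref{rational} there is no rational solution.

(c)$\Leftrightarrow$(d). Given (d), the map $w=h_1\circ r_2\circ s$ satisfies
(\ref{form}). Given (c), build the diagram of Example \ref{ex} from $n,m,h,r$.
By (\ref{form}) and the universal property of the normalized fibre product, the
pairs $(p,w)$ and $(q,w)$ define maps $X\to Y_1$ and $X\to Z_1$. Both lift $w$,
so together they define $s:X\to W$ with $p=p_1\circ r_2\circ s$ and
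$q=q_1\circ h_2\circ s$. Finally,
$s^{-1}(\infty)=w^{-1}(\infty)=\{\infty\}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Taking $K=\M(Z)$ in the definition of irreducibility, we see that
$\M(Y)\cap\M(Z)=\C$. So $\Gamma$ is infinite by Lemma \ref{rational}, and
Theorem \ref{abelian} applies. The field $\M(Z)(w)$ contains $w^n\in\M(Y)$,
hence equals $\M(X)$. Since $(w+1)^m\in\M(Z)$, it follows that $\deg q\le m$.
The formulas of Step 3 now give $\gcd(k,\deg q)=1$ and $\beta=k$. Similarly
$\alpha=k$. As $\gcd(\alpha,\beta)=1$, the maps $w,h,r$ all have degree $1$. The
last assertion was established in the proof of (b)$\Rightarrow$(c).
\end{proof}

\section{Proof of the main lemma}\label{S5}

\begin{remark}
The Main lemma is a formal analogue of the fact that harmonic functions of
polynomial growth on a lattice are polynomials. That fact goes back to Heilbronn
\cite{He}; see \cite{MPTY} for more general groups. We do not use these results.
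The plan is to find a nonzero left multiple of $H^N$ in $\C[\Gamma_1]$, which
acts on $L$ as a power series in $\partial$.
\end{remark}

\emph{Right multiplication by $H$ is injective on $\C[\Gamma]$.} Suppose that
$\theta=\sum_\gamma\theta_\gamma\gamma$ satisfies $\theta H=0$. Then for every
$\gamma\in\Gamma$,
\[
\theta_\gamma=\frac1{2\deg p}\sum_{t\in T_p}\theta_{\gamma t}
+\frac1{2\deg q}\sum_{t\in T_q}\theta_{\gamma t}.
\]
The weights are positive and add up to $1$. So the set of $\gamma$ at which
$|\theta_\gamma|$ is maximal is stable under right multiplication by $T_p$ and
$T_q$, and hence is all of $\Gamma$. Since $\Gamma$ is infinite and $\theta$ has
finite support, $\theta=0$.

\emph{A nonzero element of $R=\C[\Gamma_1]$ kills $a$.} Consider the ring
homomorphism
\[
R\to\C[[x]],\qquad\sigma\mapsto e^{b(\sigma)x}.
\]
It is injective, because $b$ is injective and distinct exponentials are linearly
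independent. In particular $R$ is a commutative integral domain. Coset
representatives $\gamma_1,\dots,\gamma_d$ of $\Gamma_1$ in $\Gamma$ form a basis
of $\C[\Gamma]$ as a left $R$-module. By the previous paragraph,
$\gamma_1H^N,\dots,\gamma_dH^N$ are linearly independent over $R$. Together with
$1$ they are $d+1$ elements of a free module of rank $d$. Hence there is a
relation
\[
\varphi=\sum_{i=1}^d\varphi_i\gamma_iH^N,\qquad
\varphi,\varphi_i\in R,\quad\varphi\ne0 .
\]
Applying it to $a$, we get $\varphi a=0$.

\emph{Conclusion.} Write the image of $\varphi$ in $\C[[x]]$ as $x^lU(x)$ with
$U(0)\ne0$. Since $\partial$ lowers degrees, $\C[[x]]$ acts on $L$ with $x$
acting as $\partial$. By Lemma \ref{normal}, $\varphi$ acts as
$U(\partial)\partial^l$. The operator $U(\partial)$ is invertible, so
$\partial^la=0$. Finally, $\Ker\partial=\C$, so $\Ker\partial^l$ has dimension
at most $l$. As $\partial w=1$, it is spanned by $1,w,\dots,w^{l-1}$. Thus
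$a\in\C[w]$.\qed

\end{document}
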